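# Heat kernel inequalities on H-type groups by a Gaussian change of measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the precise upper and lower bounds, due to Eldredge and to H.-Q. Li, for the hypoelliptic heat kernel on an H-type group. After a change of measure, the kernel is $e^{-d^2/4}$ times the expectation of a positive function of a Gaussian vector. One elementary estimate of this expectation covers every direction in the group and every dimension of the center. The precise bounds on the gradient of the kernel follow. We then derive the inequality $|\nabla P_tf|\le KP_t|\nabla f|$ from an explicit integration by parts.

## 1. Introduction

We begin with two examples.

**Example 1.1.** The heat kernel of $\mathbb R^m$ at time $t$ is
$$
(2\pi)^{-m}\int_{\mathbb R^m}e^{i\langle\lambda,z\rangle}e^{-t|\lambda|^2}\,d\lambda=(4\pi t)^{-m/2}e^{-|z|^2/4t}. \tag{1.1}
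$$
Its size is evident from the right side. On the left side, the same exponentially small number is produced by cancellation.

**Example 1.2.** On the Heisenberg group $\mathbb R^2\times\mathbb R$, the heat kernel at time $1$ is
$$
\frac1{8\pi^2}\int_{\mathbb R}e^{i\lambda z}\,\frac{\lambda}{\sinh\lambda}\,e^{-\frac14|x|^2\lambda\coth\lambda}\,d\lambda .
$$
The usual way to handle the cancellation is to move the contour through a saddle point $i\theta$. This is delicate because, near the center of the group, the saddle point approaches the singularity at $i\pi$.

However, the function multiplying $e^{i\lambda z}$ is a positive mixture of the Gaussians $e^{-t\lambda^2}$. So (1.1) removes all the cancellation before any estimate is made. The mixing variable is $t=|Y|^2$ for a Gaussian vector $Y$, and the problem reduces to finding the probability that a Gaussian vector lies in a spherical shell of thickness one.

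Section 3 carries this out on every H-type group. The main theorem of Eldredge's dissertation [E1, Theorem 4.1.1] is proved in Sections 3.3 and 3.4, and its companions on derivatives in Section 3.5. Section 4 proves the other principal result of [E1], the gradient inequality for the semigroup. From the theory of these groups, the proofs assume only the classical formula (2.2) and the continuity of the distance.

## 2. H-type groups

### 2.1. Definition and notation

An **H-type group** [K] can be realized as $G=\mathbb R^{2n}\times\mathbb R^m$ with the product
$$
(x,z)\star(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big),\qquad \langle[x,x'],z\rangle=\langle J_zx,x'\rangle .
$$
Here $J_z$ is a skew-symmetric matrix, linear in $z$, with $J_z^2=-|z|^2I$. Write $J_1,\dots,J_m$ for its values at the standard basis. By polarization, $x,J_1x,\dots,J_mx$ are orthogonal vectors of length $|x|$. Hence $2n\ge m+1$ and $[x,J_zx]=|x|^2z$.

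The left-invariant gradient $\nabla=(X_1,\dots,X_{2n})$ and its right-invariant counterpart are
$$
\nabla f=\nabla_xf+\tfrac12J_{\nabla_zf}\,x,\qquad \hat\nabla f=\nabla_xf-\tfrac12J_{\nabla_zf}\,x. \tag{2.1}
$$

Throughout, $r=|x|^2/4$ and $c_k=k^2\pi^2$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$ and $m$, unless we say otherwise.

### 2.2. The heat kernel $p_t$

The semigroup generated by $\sum X_i^2$ is $P_tf(g)=\int_Gf(g')\,p_t(g^{-1}\star g')\,dg'$. Here $p_t(x,z)=t^{-n-m}p(x/\sqrt t,z/t)$, and by [G, C, Ra]
$$
p(x,z)=\frac{1}{(2\pi)^m(4\pi)^n}\int_{\mathbb R^m}e^{i\langle\lambda,z\rangle}\Phi(|\lambda|^2)\,d\lambda,\qquad
\Phi(s)=\Big(\frac{\sqrt s}{\sinh\sqrt s}\Big)^ne^{-rb(s)}, \tag{2.2}
$$
where $b(s)=\sqrt s\coth\sqrt s$. We shall use Euler's expansions, for $s>-\pi^2$:
$$
\frac{\sqrt s}{\sinh\sqrt s}=\prod_{k\ge1}\frac{c_k}{c_k+s},\qquad b(s)=1+\sum_{k\ge1}\frac{2s}{c_k+s}. \tag{2.3}
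$$

### 2.3. The Carnot–Carathéodory distance

Let $d=d(x,z)$ be the distance from the identity. Thus $d^2$ is the infimum of $\int_0^1|\dot\gamma|^2$ over absolutely continuous paths $\gamma$ from $0$ to $x$ in $\mathbb R^{2n}$ with $\frac12\int_0^1[\gamma,\dot\gamma]=z$. The function $d$ is continuous [M, Chapter 2].

Since $b(-\theta^2)=\theta\cot\theta$, differentiating (2.3) gives
$$
\nu(\theta):=\frac{\theta}{\sin^2\theta}-\cot\theta=4\theta\sum_{k\ge1}\frac{c_k}{(c_k-\theta^2)^2}. \tag{2.4}
$$
So $\nu$ increases from $0$ to $\infty$ on $[0,\pi)$. For $x\ne0$, define $\theta=\theta(x,z)\in[0,\pi)$ by $|x|^2\nu(\theta)=4|z|$. The next formula is known [Ri, TY], and we include a proof for completeness.

**Lemma 2.1.** *For $x\ne0$ we have $d=|x|\,\theta/\sin\theta$. Equivalently, $d^2/4=r\theta\cot\theta+\theta|z|$.*

*Proof.* Write $z=|z|u$ with $|u|=1$, and let $J=J_u$. The circular arc $\gamma$ from $0$ with $\dot\gamma(t)=\frac{\theta}{\sin\theta}e^{(2t-1)\theta J}x$ ends at $x$ and has speed $|x|\theta/\sin\theta$. Since $[e^{sJ}x,e^{tJ}x]=\sin(t-s)|x|^2u$, it satisfies $\frac12\int[\gamma,\dot\gamma]=\frac14|x|^2\nu(\theta)u=z$.

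Any competitor of finite energy is $\gamma+\eta$, where $\eta(0)=\eta(1)=0$ and $2\int\langle J\eta,\dot\gamma\rangle+\int\langle J\eta,\dot\eta\rangle=0$. As $\ddot\gamma=2\theta J\dot\gamma$,
$$
\int|\dot\gamma+\dot\eta|^2-\int|\dot\gamma|^2=\int|\dot\eta|^2-2\theta\int\langle J\eta,\dot\eta\rangle\ge\Big(1-\frac\theta\pi\Big)\int|\dot\eta|^2\ge0,
$$
by Wirtinger's inequality applied to $\eta-\int\eta$. ∎

## 3. Heat kernel estimates

### 3.1. Statement of results

The following are Theorem 4.1.1, Corollary 4.1.2 (as corrected in the addendum), and Theorems 4.1.3–4.1.4 of [E1].

**Theorem 3.1.** *There is $D_0>0$ such that, for $d\ge D_0$,*
$$
p(x,z)\asymp\frac{d^{\,2n-m-1}}{1+(|x|d)^{n-\frac12}}\,e^{-d^2/4}.
$$

**Corollary 3.2.** *For all $t>0$ and $(x,z)\in G$,*
$$
p_t(x,z)\asymp t^{-n-m}\,\frac{1+(d/\sqrt t)^{2n-m-1}}{1+(|x|d/t)^{n-\frac12}}\,e^{-d^2/4t}.
$$

**Theorem 3.3.** *On all of $G$ we have $|\nabla_zp|\lesssim p$ and $|\nabla p|\lesssim d\,p$. There is $D_0>0$ such that, for $d\ge D_0$,*
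$$
|\nabla p(x,z)|\asymp|x|\,\frac{d^{\,2n-m+1}}{1+(|x|d)^{n+\frac12}}\,e^{-d^2/4}.
$$

The formulas for $p$ and $d$ define functions of $|x|$ and $|z|$ for all $n,m\ge1$. Sections 3.3 and 3.4 apply to these functions whether or not a group with those dimensions exists.

### 3.2. Previous work

For Heisenberg groups, Theorem 3.1 is due to Li [L1, L2], following [G, HM, BGG]. For H-type groups it was proved by Eldredge [E1, E2] and independently by Li [L3].

The proof in [E1] uses steepest descent when $|z|\lesssim|x|^2$. In the remaining region it treats odd $m$ by Hankel functions and a residue, which is estimated in two further regimes. It then reaches even $m$ by Hadamard descent. The analyses in [L3, BC, LZ], and the recent treatment of Grushin operators in [CLTY], also separate several regimes. Those works obtain asymptotic formulas, which we do not attempt.

Several of our ingredients have earlier sources.

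- The description of stochastic area as a mixture of Gaussians comes from Lévy's series expansion [Lé] and is used in simulation [W]. Driver, Eldredge and Melcher [DEM] represent step-two heat kernels by Gaussians with random covariance.
- Near the cut locus, Li and Zhang [LZ, Proposition 1], following earlier work of Li, turn the contribution of the first pole into a positive Bessel integral. This is the closest precedent for the role of $Y_1$ below.
- The change of measure is Cramér's exponential tilting.
- The recursion from $m$ to $m+2$ in Section 3.5 is classical for radial Fourier transforms. For its use on H-type groups, see [L3, Z].

Our contribution is the exact formula (3.4) and its uniform estimate, which needs no contour, special function or division into regimes.

### 3.3. Change of measure

For the sake of Section 3.5 we carry along an index $j\ge0$. Theorem 3.1 needs only $j=0$. Put
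$$
\Phi_0=\Phi,\qquad \Phi_j(s)=\frac{c_j}{c_j+s}\,\Phi(s)\quad(j\ge1),\qquad n_k=n+\delta_{jk}\quad(k\ge1).
$$
Define $F_{j,m}$ by (2.2) with $\Phi_j$ in place of $\Phi$, so that $F_{0,m}=p$. All constants will be independent of $j$.

Under a probability $\mathbb P_0$, let $Y_k\in\mathbb R^{2n_k}$, $k\ge1$, be independent Gaussian vectors with densities proportional to $\exp(-|k\pi y-x/\sqrt2|^2)$. When $k=j$, we pad $x$ with two zeros. Write $Y=(Y_k)$ and $|Y|^2=\sum|Y_k|^2$. Completing the square gives
$$
\mathbb E_0\,e^{-s|Y_k|^2}=\Big(\frac{c_k}{c_k+s}\Big)^{n_k}\exp\Big(-\frac{2rs}{c_k+s}\Big).
$$
By (2.3), therefore, $\Phi_j(s)=e^{-r}\,\mathbb E_0\,e^{-s|Y|^2}$ for $s>-\pi^2$. In particular $|Y|<\infty$ almost surely. Since $\Phi_j(|\lambda|^2)$ is integrable, Fubini's theorem and (1.1) give
$$
F_{j,m}(x,z)=(4\pi)^{-n-\frac m2}\,e^{-r}\,\mathbb E_0\Big[|Y|^{-m}e^{-|z|^2/(4|Y|^2)}\Big]>0. \tag{3.1}
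$$

Now let $x\ne0$ and $\theta=\theta(x,z)$. Define a new probability by
$$
d\mathbb P_\theta=\frac{e^{\theta^2|Y|^2-r}}{\Phi_j(-\theta^2)}\,d\mathbb P_0 .
$$
The weight factors over $k$, so the $Y_k$ remain independent. Their densities are now proportional to
$$
\exp\big(-(c_k-\theta^2)|y-\mu_k|^2\big),\qquad \mu_k=\frac{k\pi\,x}{\sqrt2\,(c_k-\theta^2)}. \tag{3.2}
$$
Let $R$ be the norm of the mean $\mu=(\mu_k)$. By (2.4), the definition of $\theta$ says that $|z|=2\theta R^2$. Hence
$$
\theta^2|Y|^2+\frac{|z|^2}{4|Y|^2}=\theta|z|+\theta^2W^2,\qquad W:=\big(|Y|-R\big)\Big(1+\frac R{|Y|}\Big). \tag{3.3}
$$
Also $\Phi_j(-\theta^2)=Ae^{-r\theta\cot\theta}$, where $A=\prod_k(1-\theta^2/c_k)^{-n_k}$. Substituting in (3.1) and using Lemma 2.1, we obtain
$$
\boxed{\,F_{j,m}(x,z)=(4\pi)^{-n-\frac m2}\,A\,e^{-d^2/4}\;\mathbb E_\theta\big[|Y|^{-m}e^{-\theta^2W^2}\big].\,} \tag{3.4}
$$

Only the variance of $Y_1$ becomes large as $\theta\to\pi$. So we separate $Y_1$ from $Y'=(Y_k)_{k\ge2}$, whose mean we call $\mu'$, and put
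$$
\sigma=(\pi^2-\theta^2)^{-1/2}\ge1/\pi,\qquad a=|\mu_1|=\pi\sigma^2|x|/\sqrt2 .
$$
From $c_k-\theta^2\ge k^2(\pi^2-\theta^2)$ we get $|\mu_k|\le a/k$, and so $|\mu'|\le a$. Moreover, $\prod_{k\ge2}(1-\theta^2/c_k)$ lies in $[\frac12,1]$, so $\theta/\sin\theta\asymp\sigma^2$ by (2.3). Thus
$$
A\asymp\sigma^{2n_1},\qquad R\asymp a\asymp\sigma^2|x|\asymp d. \tag{3.5}
$$

### 3.4. Gaussian shells

In this section all probabilities are taken under $\mathbb P_\theta$. Set
$$
S=|Y_1|-a,\qquad V=|Y'-\mu'|,\qquad \omega=\sigma^{-2n_1}\min(\sigma,a)^{2n_1-1}.
$$
Note that $S$ is independent of $Y'$.

**Lemma 3.4.** *Suppose $a\ge1$.*

1. *$\frac13|S|-V\le\big||Y|-R\big|\le|S|+V$.*
2. *$\mathbb E_\theta\,e^{V^2}\lesssim1$ and $\mathbb E_\theta|Y'|^{-2m}\lesssim1$.*
3. *The density $h$ of $S$ satisfies $h(t)\lesssim\omega\,(1+|t|)^{2n_1-1}e^{-t^2/\sigma^2}$ for all $t$, and $h(t)\gtrsim\omega$ for $0\le t\le1$.*

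*Proof.* (1) Let $\rho=|(Y_1,\mu')|$. The triangle inequality gives $\big||Y|-\rho\big|\le V$. Also
$$
\rho-R=S\,\frac{|Y_1|+a}{\rho+R},
$$
and the fraction lies in $[\frac13,1]$ because $|\mu'|\le a$.

(2) By (3.2), $\mathbb E_\theta e^{V^2}=\prod_{k\ge2}\big(1-(c_k-\theta^2)^{-1}\big)^{-n_k}$. This is bounded since $c_k-\theta^2\ge(k^2-1)\pi^2$. The second bound holds because $(Y_2,\dots,Y_{m+2})$ has a uniformly bounded density on a space of dimension greater than $2m$.

(3) For $u=a+t>0$ and a unit vector $\xi$, we have $|u\xi-\mu_1|^2=t^2+ua\,|\xi-\mu_1/a|^2$. A cap of radius $\varepsilon\le2$ in the unit sphere has measure $\asymp\varepsilon^{2n_1-1}$. So polar coordinates give
$$
\begin{aligned}
h(t)&=(\pi\sigma^2)^{-n_1}e^{-t^2/\sigma^2}u^{2n_1-1}\int_{|\xi|=1}e^{-ua|\xi-\mu_1/a|^2/\sigma^2}\,d\xi\\
&\asymp\sigma^{-2n_1}e^{-t^2/\sigma^2}\min\big(u,\ \sigma\sqrt{u/a}\,\big)^{2n_1-1}.
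\end{aligned}
$$
For the upper bound use $u/a\le1+|t|$. For the lower bound use $u\ge a$ and $\sigma\ge1/\pi$. ∎

**Lemma 3.5.** *There is $a_0=a_0(n)$ such that $\mathbb E_\theta\big[|Y|^{-m}e^{-\theta^2W^2}\big]\asymp R^{-m}\omega$ whenever $a\ge a_0$.*

*Proof.* By item 2 of Lemma 3.4, there is $B=B(n)$ with $\mathbb P_\theta(V\le B)\ge\frac12$. Take $a_0=2(B+1)$. By item 3 and independence, the event $\{0\le S\le1,\ V\le B\}$ has probability $\gtrsim\omega$. On this event $\big||Y|-R\big|\le B+1\le R/2$, so $|Y|\asymp R$ and $|W|\le3(B+1)$. This proves the lower bound.

For the upper bound, item 1 gives
$$
\frac R{|Y|}\le1+\frac{|S|+V}{|Y'|}\le(1+|S|)(1+V)\big(1+|Y'|^{-1}\big).
$$
Both $|W|$ and $|S|$ are at least $U:=\max(\frac13|S|-V,\,0)$. Since $\theta^2+\sigma^{-2}=\pi^2$,
$$
\theta^2W^2+S^2/\sigma^2\ge\pi^2U^2\ge\tfrac13|S|-V-1 .
$$
Therefore
$$
R^m|Y|^{-m}e^{-\theta^2W^2}\le\Big[(1+|S|)^me^{S^2/\sigma^2-|S|/3}\Big]\Big[(1+V)^me^{V+1}\big(1+|Y'|^{-1}\big)^m\Big].
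$$
The two brackets are independent. By item 3, the first has expectation
$$
\lesssim\omega\int_{\mathbb R}(1+|t|)^{m+2n_1-1}e^{-|t|/3}\,dt\lesssim\omega .
$$
By item 2 and the Cauchy–Schwarz inequality, the second has expectation $\lesssim1$. ∎

To state the outcome, let
$$
\kappa=\frac{1+d^2}{1+|x|d}.
$$
Since $|x|\le d$, we have $\kappa\ge1$ and $|x|\kappa\le d$.

**Proposition 3.6.** *For all $n,m\ge1$, uniformly in $j\ge0$ and $(x,z)$,*
$$
F_{j,m}\asymp(1+d)^{-m}\,\kappa^{\,n_1-\frac12}\,e^{-d^2/4}.
$$

*Proof.* By (3.5), there is $D_0\ge1$ such that $a\ge a_0$ whenever $x\ne0$ and $d>D_0$. At such points (3.4), (3.5) and Lemma 3.5 give
$$
F_{j,m}\asymp d^{-m}\min(\sigma,a)^{2n_1-1}e^{-d^2/4},\qquad \min(\sigma,a)^2\asymp\min\big(d/|x|,\,d^2\big)\asymp\kappa .
$$
Continuity extends the estimate to $x=0$.

On the compact set $\{d\le D_0\}$, each $F_{j,m}$ is continuous, and positive by (3.1). The bounds there are uniform in $j$, because $F_{j,m}\to F_{0,m}$ uniformly as $j\to\infty$, by dominated convergence in (2.2). ∎

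*Proof of Theorem 3.1 and Corollary 3.2.* Take $j=0$, so that $n_1=n$. For the corollary, use scaling and $2n-m-1\ge0$. ∎

### 3.5. Derivatives

Write $F_j=F_{j,m}$. Proposition 3.6 gives
$$
F_1\asymp\kappa p,\qquad F_j\asymp p\quad(j\ge2),\qquad F_{j,m+2}\asymp(1+d)^{-2}F_j , \tag{3.6}
$$
where all kernels are regarded as functions of $|x|$ and $|z|$.

All negative moments of $|Y|$ are finite, so we may differentiate (3.1) to get
$$
\nabla_zF_{j,m}=-2\pi z\,F_{j,m+2}.
$$
Put $\tau=|z|/(1+d)^2$. This is bounded, since $|z|=2\theta R^2\lesssim d^2$. By iteration, any $z$-derivative of $F_j$ is a linear combination of terms $z^\beta F_{j,m+2l}$ with $|\beta|\le l$. For example, $\Delta_zF_j=4\pi^2|z|^2F_{j,m+4}-2\pi mF_{j,m+2}$. Consequently
$$
|\nabla_zp|\asymp\tau p,\qquad |\Delta_zF_j|\lesssim\big(\tau+(1+d)^{-2}\big)F_j,\qquad |\partial_z^\alpha F_j|\lesssim F_j\quad(|\alpha|\le3). \tag{3.7}
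$$

In (2.2), the operators $\Delta_z$ and $\partial_r$ multiply the integrand by $-s$ and $-b(s)$, where $s=|\lambda|^2$. So the definition of $\Phi_j$ and (2.3) yield
$$
(c_j-\Delta_z)F_j=c_j\,p\quad(j\ge1),\qquad \partial_rp=-p+2\sum_{j\ge1}c_j^{-1}\Delta_zF_j . \tag{3.8}
$$

*Proof of Theorem 3.3.* The bound on $\nabla_zp$ is in (3.7). By (2.1), $\nabla p=\frac12(\partial_rp)\,x+\frac12J_{\nabla_zp}\,x$, and the two terms are orthogonal. Thus
$$
|\nabla p|\asymp|x|\,\Gamma,\qquad \Gamma:=|\partial_rp|+|\nabla_zp|.
$$
It suffices to show that $\Gamma\lesssim\kappa p$ everywhere, and that $\Gamma\gtrsim\kappa p$ for large $d$.

The term $j=1$ contributes $2(F_1-p)$ to $\partial_rp$ in (3.8). The terms $j\ge2$ contribute $O(p)$ in total. Hence
$$
\partial_rp=2F_1+O(p).
$$
Since $F_1\asymp\kappa p$, this gives the upper bound. It also gives the lower bound when $\kappa$ exceeds a suitable constant $\kappa_0$.

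If $\kappa\le\kappa_0$, then $F_j\lesssim p$ for all $j$, and (3.7) and (3.8) give
$$
p\lesssim|\partial_rp|+\tau p+(1+d)^{-2}p\lesssim\Gamma+(1+d)^{-2}p .
$$
For large $d$ the last term can be absorbed, so $\Gamma\gtrsim p\gtrsim\kappa p$. ∎

## 4. Gradient estimates

### 4.1. Statement of results

Let $\mathcal C$ consist of the functions $f\in C^1(G)$ such that $|f|+|\nabla f|\le Ce^{Cd^{2-\epsilon}}$ for some $C>0$ and $\epsilon\in(0,1)$. This class is invariant under left translations and dilations. It contains the class used in [E1, Theorem 5.1.2].

**Theorem 4.1.** *There is $K=K(n,m)$ such that $|\nabla P_tf|\le K\,P_t|\nabla f|$ for all $t>0$ and $f\in\mathcal C$.*

### 4.2. Previous work

On the three-dimensional Heisenberg group, Driver and Melcher [DM] proved the version with powers greater than one. Li [L1] proved the inequality itself, and Bakry, Baudoin, Bonnefont and Chafaï [BBBC] gave two further proofs. The H-type case is due to Eldredge [E1, E3] and to Hu and Li [HL].

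Mao and Zhang [MZ] treat further step-two groups. Baudoin and Yang [BY] have recently proved the inequality on all connected Lie groups of polynomial growth, through a Li–Yau inequality and a weighted Poincaré inequality.

The argument below is confined to H-type groups, but it needs no Poincaré or Cheeger inequality and no geodesic coordinates. The aim of trading $\hat\nabla$ for $\nabla$ by parts comes from [DM, BBBC], and the projection $T$ comes from [E1, Section 5.3]. There, $T$ leaves an error term that is controlled by a Cheeger inequality. We cancel that term exactly.

### 4.3. Proof of the gradient estimate

For a $2n\times2n$ matrix field $M$, let $(\nabla\cdot M)_k=\sum_lX_lM_{kl}$, and let $\|M\|$ be the operator norm.

**Lemma 4.2.** *Suppose $M$ is smooth on $\{x\ne0\}$, and that $\nabla\cdot M=\hat\nabla p$ and $\|M\|\le Kp$ there. Then Theorem 4.1 holds with this $K$.*

*Proof.* By translation and dilation, it suffices to work at the identity with $t=1$. Since $|\hat\nabla p|=|\nabla p|$, the bounds of Section 3 justify differentiating under the integral:
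$$
\nabla P_1f(0)=-\int f\,\hat\nabla p .
$$
Choose a smooth $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$
\chi_\varepsilon=\phi(\varepsilon|x|)\,\phi(\varepsilon^2|z|)\,\big(1-\phi(|x|/\varepsilon)\big).
$$
Integration by parts gives
$$
-\int\chi_\varepsilon f\,\hat\nabla p=\int\chi_\varepsilon M\nabla f+\int fM\nabla\chi_\varepsilon .
$$
We have $|\nabla\chi_\varepsilon|\lesssim\varepsilon+\varepsilon^{-1}\mathbf 1_{\{|x|\le2\varepsilon\}}$, and $|f|p\le C_fe^{-c(|x|^2+|z|)}$ for some $c>0$. So the last integral is at most $C_f'(\varepsilon+\varepsilon^{2n-1})$ in norm. Letting $\varepsilon\to0$, we obtain $\nabla P_1f(0)=\int M\nabla f$. ∎

Let $T=|x|^{-2}\sum_i(J_ix)(J_ix)^{\mathsf T}$ be the orthogonal projection onto the span of $J_1x,\dots,J_mx$. The vector field $J_ix\cdot\nabla_x$ is divergence free, annihilates $|x|$, and sends $J_ix$ to $-x$. Hence
$$
\nabla\cdot T=-\frac{m\,x}{|x|^2}=-\frac q2\,x,\qquad q=q(r):=\frac m{2r}.
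$$
For a scalar function $u(r,z)$ we have $\nabla u=\frac12(\partial_ru)\,x+\frac12J_{\nabla_zu}\,x$. Therefore
$$
\begin{aligned}
\nabla\cdot(uT)&=\tfrac12\big(J_{\nabla_zu}-qu\big)\,x,\\
\nabla\cdot\big(u(I-T)\big)&=\tfrac12(\partial_ru+qu)\,x,\\
\nabla\cdot\big((J_{\nabla_zu}+qu)T\big)&=-\tfrac12\big(\Delta_zu+q^2u\big)\,x .
\end{aligned} \tag{4.1}
$$
To get the third line, apply the first to $qu$ and to each $\partial_{z_i}u$, multiply the latter on the left by $J_i$, and use $\sum_{i,l}J_iJ_l\,\partial_{z_i}\partial_{z_l}=-\Delta_z$.

*Proof of Theorem 4.1.* We seek $M$ of the form
$$
M=p\,(I-2T)-2w\,(I-T)-2\big(J_{\nabla_zv}+qv\big)T,
$$
with scalar functions $v(r,z)$ and $w(r,z)$. By (2.1) and (4.1), Lemma 4.2 applies provided that
$$
\partial_rw+qw-qp=(\Delta_z+q^2)\,v,\qquad |w|+q|v|+|\nabla_zv|\lesssim p. \tag{4.2}
$$

Define
$$
H=\sum_{j\ge1}\frac{2F_j}{c_j+q^2}.
$$
This is smooth for $r>0$, since $\Phi$ decays exponentially in $|\lambda|$. By (2.3),
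$$
(q^2-s)\sum_{j\ge1}\frac{2c_j}{(c_j+q^2)(c_j+s)}=b(q^2)-b(s).
$$
Inserting this in (2.2), we find
$$
(\Delta_z+q^2)H=\partial_rp+(q\coth q)\,p. \tag{4.3}
$$

Next, define functions of $r$ by
$$
\beta=q\coth q-q,\qquad \delta=\frac q{\pi^2+q^2},\qquad \alpha(r)=-\int_r^\infty\delta(t)\,e^{-\int_r^t\beta}\,dt .
$$
Here $0<\delta\le1$, and $\beta=2q/(e^{2q}-1)$ is positive and increasing in $r$. So $\int_r^t\beta\ge\beta(1)(t-r-1)$, and $\alpha$ is bounded. It satisfies $\alpha'-\beta\alpha=\delta$.

With $D=\pi^2-\Delta_z$, take
$$
w=\alpha\,Dp,\qquad v=\alpha\,DH-\delta p .
$$
By (4.3),
$$
\partial_rw+qw=\alpha(\Delta_z+q^2)DH+\delta\,Dp .
$$
Since $\delta\,Dp-qp=-\delta(\Delta_z+q^2)p$, the equation in (4.2) holds.

It remains to check the bounds. The operator $D$ was chosen to remove the one large kernel $F_1$: by (3.8), $DF_1=\pi^2p$. Together with (3.6) and (3.7), this gives
$$
|DF_j|+|\nabla_zDF_j|\lesssim p\qquad\text{for every }j\ge0.
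$$
In particular $|w|\lesssim p$. Both $\delta$ and $\sum_j(c_j+q^2)^{-1}$ are $\lesssim(1+q)^{-1}$, so $|v|+|\nabla_zv|\lesssim p/(1+q)$. This proves (4.2). ∎

### 4.4. The constant $K$

On most groups the matrix $M$ can be chosen more simply, using only the radial symmetry of $p$.

**Proposition 4.3.** *If $2n>m+1$, then Theorem 4.1 holds with*
$$
K=\frac{2n+m-1}{2n-m-1}.
$$

*Proof.* Let $N=xx^{\mathsf T}/|x|^2$. Then $\Pi=I-N-T$ is an orthogonal projection of rank $\ell=2n-m-1$, and $\Pi\nabla p=0$. Since $\nabla\cdot N=(2n-1)x/|x|^2$, we have $\nabla\cdot(p\Pi)=-\ell p\,x/|x|^2$. By (4.1), the field
$$
M=p\Big(I-2T+\frac{2m}{\ell}\,\Pi\Big)
$$
satisfies $\nabla\cdot M=\hat\nabla p$. The symmetric matrix $M/p$ has eigenvalues $1$, $-1$ and $1+2m/\ell$. Apply Lemma 4.2. ∎

On the Heisenberg group $\mathbb H_n$ with $n\ge2$, this gives $K=n/(n-1)$. For comparison, [E1, Section 5.4] gives the lower bound $\sqrt{(3n+5)/(3n+1)}$ for the optimal constant.

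In general, the Hurwitz–Radon bound implies $m<2\log_2(2n)+2$ (see [K]). So the optimal constant tends to $1$ as $n\to\infty$, and a single $K$ serves for all H-type groups.
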